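\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}\swapnumbers
\setlist[enumerate,1]{label=\textit{\alph*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbf P}\newcommand{\GG}{\mathbf G}
\newcommand{\TT}{\mathbb T}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}\newcommand{\fC}{\mathfrak C}
\newcommand{\fk}{\mathfrak k}\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}\newcommand{\fr}{\mathfrak r}
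\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}
\newcommand{\red}{/\!\!/}
\newcommand{\ev}{^{\mathrm{ev}}}\newcommand{\odd}{^{\mathrm{odd}}}
\newcommand{\reg}{^{\mathrm{reg}}}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\rk}{rk}

\title{Hard Lefschetz for Hamiltonian manifolds of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hamiltonian manifold has complexity at most one if each of its symplectic reductions is a point or a surface. We prove the hard Lefschetz theorem for all compact manifolds of this kind and all compact connected groups, together with the Hodge--Riemann relations in even degrees. Both statements pass to regular symplectic quotients. No K\"ahler structure and no condition on the fixed points is assumed. The bound on the complexity is optimal.
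\end{abstract}

\maketitle

\section{Introduction}

In \cite{Kn11,Kn16}, Knop classified multiplicity free Hamiltonian and quasi-Hamiltonian manifolds by gluing them from pieces of smooth affine varieties. The gluing is not holomorphic, and this cannot be repaired: by Tolman \cite{To} and Woodward \cite{Wo}, even a six-dimensional multiplicity free $U(2)$-manifold may have no invariant K\"ahler structure. So one asks how much of K\"ahler geometry is forced by a large Hamiltonian symmetry. The basic test for a compact symplectic manifold $(X,\omega)$ of dimension $2n$ is the \emph{hard Lefschetz property}, i.e., the bijectivity of all maps
\begin{equation}\label{eq:HL}
 [\omega]^k:H^{n-k}(X;\RR)\to H^{n+k}(X;\RR).
\end{equation}
Woodward observed it in his examples. Karshon asked whether it follows from the existence of a Hamiltonian circle action with isolated fixed points, and Tolman asked the same about unimodality of the even Betti numbers \cite[Problems 4.2, 4.3]{BIRS}. The published answers concern small dimensions or special fixed point data, see \cite{CK,Luo,Cho2}.

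Hamiltonian manifolds are ordered by their \emph{complexity}, which is half the largest dimension of a symplectic reduction. Complexity zero means multiplicity free. In complexity one there is odd cohomology, and the known classifications are restricted to tori \cite{KT} or to dimension six \cite{Chi}. Our main result, Theorem~\ref{thm:main}, says that \emph{every compact Hamiltonian manifold of complexity at most one has the hard Lefschetz property, and its even cohomology satisfies the Hodge--Riemann relations}. The group $K$ is any compact connected Lie group. The same holds for all regular symplectic quotients by subgroups of $K$, although in general the hard Lefschetz property does not survive reduction \cite{Lin}. This answers both questions for all manifolds carrying such an action, in every dimension and without the assumption of isolated fixed points. In complexity two the theorem is false. We do not settle Karshon's question for arbitrary circle actions.

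The proof starts by subdividing the momentum polytope into small cells. The corresponding cuts of the manifold form a degeneration with normal crossings, and we show that the Lefschetz theorem passes from the strata of such a degeneration to its general fiber. The strata are K\"ahler after one more degeneration, but their complex structures do not match. For the even cohomology this does no harm, since all classes are of type $(p,p)$.

The odd cohomology is the main difficulty. It comes from abelian branched covers of the reduced surfaces, and these covers change from one face of the polytope to another. Their Hodge structures have to be replaced by a coherent choice. To make it we observe that, locally over the polytope, the manifold is a family of multiplicity free manifolds. Knop's automorphism sheaf then describes the monodromy, and his triviality theorem for local systems of roots shows that each character of the monodromy group lives on a convex set.

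Several tools are adapted from earlier work. Lemma~\ref{lem:LA} is a variant of the linear algebra of semistable degenerations \cite{Sa,GN,BGS,Ku}. Cutting by means of a group compactification is due to Paradan \cite{Pa} and Martens--Thaddeus \cite{MT}, following Lerman and Woodward; for degenerations obtained from cuts see \cite{TZ}. Hodge--Riemann relations for polytopes are proved by cutting in \cite{BBFK}. The blow-up in section~\ref{sec:even} imitates Kirwan's partial desingularization \cite{Ki2}. The terms tall and short come from \cite{KT}.

Sections \ref{sec:LM}--\ref{sec:cuts} apply in any complexity. Section~\ref{sec:main} reduces the theorem to a statement about small cuts, which is proved in sections \ref{sec:models}--\ref{sec:odd}. Examples are collected in section~\ref{sec:ex}.

\textbf{Conventions.} We fix a maximal torus $T\subseteq K$ with Weyl group $W$ and chamber $\ft^+\subseteq\ft^*$. Moment maps are denoted by $m$, and $m_+$ is the composition of $m$ with $\fk^*\to\ft^+$. The circle is $\RR/\ZZ$; its standard action on $\CC$ has moment map $\pi|w|^2$. Cohomology has real coefficients unless stated otherwise. Orbifolds are quotients of manifolds by locally free actions of compact groups, and may be disconnected.

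We use the following standard facts \cite{AB,Ki1,LT}. For a Hamiltonian torus action on a compact orbifold, the equivariant cohomology is a free module, surjects onto the ordinary cohomology, and injects into the equivariant cohomology of the fixed set. The components of the moment map are perfect Morse--Bott functions. For a compact Hamiltonian manifold and a regular level, the Kirwan map is surjective. A regular reduction of a K\"ahler manifold is K\"ahler, and the level set carries a connection with complex horizontal spaces and curvature of type $(1,1)$.

\section{Lefschetz modules}\label{sec:LM}

\begin{definition}
A \emph{Lefschetz module of dimension $d$} is a finite dimensional graded real vector space $E=\bigoplus E^k$ with a non-degenerate symmetric form $\langle\cdot,\cdot\rangle$ pairing $E^k$ with $E^{d-k}$, and a self-adjoint operator $\ell$ of degree one, such that for $2k\le d$:
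\begin{enumerate}
\item $\ell^{d-2k}:E^k\to E^{d-k}$ is bijective.
\item $(-1)^k\langle\ell^{d-2k}a,a\rangle>0$ for all non-zero $a\in E^k$ which are \emph{primitive}, i.e., satisfy $\ell^{d-2k+1}a=0$.
\end{enumerate}
\end{definition}

For a compact symplectic orbifold $X$ of dimension $2n$ we grade $H\ev(X)=\bigoplus H^{2k}(X)$ by $k$, use the Poincar\'e pairing, and put $\ell=[\omega]$. If $X$ is K\"ahler and $H\ev(X)$ is of type $(p,p)$, then this is a Lefschetz module of dimension $n$, by Hodge theory on orbifolds \cite{Ba,WZ}.

The odd cohomology $H\odd(X;\CC)=\bigoplus H^{2k+1}(X;\CC)$ is also graded by $k$. It carries the Hermitian form $\{a,b\}=i\int_Xa\bar b$. A \emph{polarization} is a self-adjoint complex linear involution $\kappa$ of degree zero which commutes with $\ell$, and for which $\operatorname{Re}\{a,\kappa b\}$ makes $H\odd(X;\CC)$ a Lefschetz module of dimension $n-1$.

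\begin{lemma}\label{lem:LA}
Let $C^0,C^1,C^2$ be Lefschetz modules of dimensions $d,d-1,d-2$. Let $C^0\overset\delta\to C^1\overset\delta\to C^2$ be maps of degree zero which commute with $\ell$ and satisfy $\delta^2=0$. Let $\gamma$ denote their adjoints for $\langle\cdot,\cdot\rangle$ and assume
\[
 \delta\gamma+\gamma\delta=0\quad\text{on }C^1.
\]
Put $A=\ker(\delta|_{C^0})$. Then $A/(A\cap A^\perp)$ is a Lefschetz module of dimension $d$.
\end{lemma}

\begin{proof}
Let $E$ be any Lefschetz module of dimension $d$ and $a\in E^k$ primitive. Put $n=d-2k$, $e_j(a)=\ell^ja/j!$ and $e_{-1}(a)=0$. The formula $*e_j(a)=(-1)^ke_{n-j}(a)$ defines an involution, and $(a,b)=\langle a,*b\rangle$ is a scalar product. Adjoints for this scalar product are marked by a star. Then $\ell^*=*\ell*$ maps $e_j(a)$ to $(n-j+1)e_{j-1}(a)$, and $\mathsf w=[\ell,\ell^*]$ acts on $E^k$ by $2k-d$.

Now let $a$ be primitive in $C^0$ or $C^1$. Since $\ell^{n+1}\delta a=0$, we have $\delta a=b+\ell c$ with $b,c$ primitive. Hence $\delta e_j(a)=e_j(b)+(j+1)e_{j+1}(c)$, and a direct computation gives
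\[
 {*\delta*}\,e_j(a)=e_{j-1}(b)-(n-j+1)e_j(c)=[\delta,\ell^*]e_j(a).
\]
As $\gamma^*=*\delta*$, this is the first of the two identities
\begin{equation}\label{eq:KI}
 \gamma^*=[\delta,\ell^*],\qquad\delta^*=[\ell^*,\gamma].
\end{equation}
Its adjoint is $\gamma=[\ell,\delta^*]$. The second identity follows because $[\ell^*,\delta^*]=0$ and $[\mathsf w,\delta^*]=-\delta^*$. Taking the commutator of $\ell^*$ with our two hypotheses yields
\begin{equation}\label{eq:Lap}
 \delta\gamma^*+\gamma^*\delta=0\text{ on }C^0,\qquad
 \delta\delta^*+\delta^*\delta=\gamma\gamma^*+\gamma^*\gamma\text{ on }C^1.
\end{equation}

Let $\cH=A\cap\ker\gamma^*$. It is stable under $*$, and it is stable under $\ell$ since $[\ell,\gamma^*]=-\delta$. So it is also stable under $\ell^*$ and is therefore a Lefschetz module. The $\ell$-stable space $B=\gamma\delta C^0$ lies in $A$, since $\delta\gamma\delta=-\gamma\delta\delta=0$, and it clearly lies in $A^\perp$. Thus it suffices to show $A=\cH+B$.

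Let $a\in A$ with $(a,B)=0$ and put $b=\gamma^*a$. Then $\delta^*b=0$, and $\delta b=0$ by the first part of \eqref{eq:Lap}. The second part gives $\gamma b=0$. So $(b,b)=(a,\gamma b)=0$, i.e., $a\in\cH$.
\end{proof}

\section{Degenerations}

\begin{definition}
A \emph{degeneration} of a compact symplectic orbifold $X$ is a compact Hamiltonian $S^1$-orbifold $\overline X$ with moment map $\phi$, together with finitely many closed invariant suborbifolds $X_s$, $s\in S$, such that:
\begin{enumerate}
\item $X$ is the locus where $\phi$ attains its maximum. It is disjoint from all $X_s$.
\item $X$ and the $X_s$ have codimension two and are almost complex for an invariant compatible almost complex structure. The $X_s$ intersect transversally.
\item There is a smooth map $\zeta:\overline X\to\PP^1$, equivariant for the action of weight one, whose divisor is $\sum m_sX_s-X$ with $m_s>0$.
\end{enumerate}
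\end{definition}

The last condition means that locally $\zeta$ is a nowhere vanishing function times $\zeta_\infty^{-1}\prod\zeta_s^{m_s}$, where $\zeta_s$ and $\zeta_\infty$ are equations of $X_s$ and $X$ with complex linear differentials along them. In particular,
\begin{equation}\label{eq:class}
 [X]=\sum m_s[X_s]\in H^2(\overline X).
\end{equation}

The \emph{strata} are the orbifolds $X_\sigma=\bigcap_{s\in\sigma}X_s$ for $\varnothing\ne\sigma\subseteq S$. Put $C^p=\bigoplus_{|\sigma|=p+1}H^*(X_\sigma)$, and let $\delta:C^p\to C^{p+1}$ be the alternating sum of restrictions. We equip $C^p$ with the pairing $\sum_\sigma(\prod_{s\in\sigma}m_s)\int_{X_\sigma}a_\sigma b_\sigma$. The adjoint $\gamma$ of $\delta$ is the alternating sum of the Gysin maps of $X_{\sigma\cup s}\subseteq X_\sigma$, multiplied by $m_s$.

\begin{proposition}\label{prop:deg}
We have $\delta\gamma+\gamma\delta=0$ on $C^1$. With $A=\ker(\delta|_{C^0})$, there is an isomorphism $H^*(X)\cong A/(A\cap A^\perp)$ which respects degrees, pairings and $\ell$.
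\end{proposition}

\begin{proof}
The components of $\delta\gamma+\gamma\delta$ between different strata cancel by transversal base change. On $H^*(X_\sigma)$ the remaining terms give multiplication by $\sum_sm_s[X_s]$. This is zero by \eqref{eq:class}, since $X\cap X_\sigma=\varnothing$.

For $a,b\in H^*(\overline X)$, formula \eqref{eq:class} gives $\int_Xab=\sum m_s\int_{X_s}ab$. So it suffices to show that $H^*(\overline X)$ surjects onto both $H^*(X)$ and $A$. Then both spaces in the assertion are the quotient of $H^*(\overline X)$ by the radical of this form. The first surjectivity holds because $-\phi$ is perfect with minimum $X$.

For the second, put $X_\varnothing=\overline X$. Choose regular values $a_0<\dots<a_N$ of $\phi$ which separate the critical values, with $a_0<\min\phi$ and $a_N$ just below the maximum. Let $X_\sigma^j=X_\sigma\cap\{\phi\le a_j\}$, so that $X^N_\sigma=X_\sigma$ for $\sigma\ne\varnothing$. By Morse--Bott theory,
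\[
 H^*_{S^1}(X^j_\sigma,X^{j-1}_\sigma)=\bigoplus_FT(F,\sigma).
\]
Here $F$ runs through the fixed components of $\overline X$ with $a_{j-1}<\phi(F)<a_j$, and $T(F,\sigma)$ is the equivariant cohomology of the Thom space of the negative weight bundle of $X_\sigma$ along $F\cap X_\sigma$. By the Atiyah--Bott lemma the long exact sequences of these pairs split into short ones, and all modules are free over $H^*(BS^1)=\RR[u]$. Hence the \v Cech complex of the modules $H^*_{S^1}(X^N_\sigma)$, with $\sigma=\varnothing$ included, has a finite filtration whose quotients are sums of the complexes $T(F,\bullet)$.

Fix $F$. Since $\zeta$ is equivariant, it vanishes on $F$. At a point of $F$, the weights $w_s$ on the normal lines of those $X_s$ which pass through it satisfy $\sum m_sw_s=1$. So $w_s>0$ for some $s$. Then $X_s$ contains $F$ and the whole negative weight bundle along $F$. Therefore $T(F,\sigma)\to T(F,\sigma\cup s)$ is an isomorphism for every $\sigma\not\ni s$. Thus $T(F,\bullet)$ is the cone of an isomorphism and is exact.

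So the \v Cech complex is a bounded exact complex of free modules, and it stays exact modulo $u$. This shows that $H^*(X^N_\varnothing)\to A$ is onto. Finally, $H^*(\overline X)\to H^*(X^N_\varnothing)$ is onto because $\phi$ is perfect.
\end{proof}

\begin{corollary}\label{cor:deg}
\begin{enumerate}
\item If $H\ev(X_\sigma)$ is a Lefschetz module for all strata, then so is $H\ev(X)$.
\item If the spaces $H\odd(X_\sigma;\CC)$ have polarizations which commute with the restriction maps, then \eqref{eq:HL} is bijective in odd degrees.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:LA} to the even, respectively odd, part of $C^\bullet$. In the odd case $\kappa$ is self-adjoint and commutes with $\delta$. Hence replacing $\{a,b\}$ by $\operatorname{Re}\{a,\kappa b\}$ changes neither $\gamma$ nor $A\cap A^\perp$.
\end{proof}

\section{From Hamiltonian manifolds to their cuts}\label{sec:cuts}

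Let $M$ be a compact connected Hamiltonian $K$-manifold with momentum polytope $\cP=m_+(M)$. Let $K'\subseteq K$ be a closed connected subgroup such that $0$ is a regular value of its moment map. We may assume that $T$ contains a maximal torus of $K'$. Our aim is a degeneration of $M\red K'$ whose strata only depend on small parts of $M$.

Put $\tilde K=K\times S^1$ and $\TT=T\times S^1$. Call a $W$-invariant polytope $\Delta\subset\ft^*\times\RR$ \emph{adapted} if its normal fan is regular and refines the Weyl chambers. We write points as $(\lambda,t)$ and let $\pr$ be the projection to $\ft^*$.

\begin{lemma}\label{lem:Delta}
For every $\varepsilon>0$ there is an adapted polytope with the following properties.
\begin{enumerate}
\item It has a top facet $\Delta_\infty\subset\{t=t_0\}$, and $\cP$ lies in the interior of $\pr\Delta_\infty$.
\item Any other facet whose projection meets $\cP$ is disjoint from $\Delta_\infty$, its inner normal has a positive last coordinate, and its projection has diameter $<\varepsilon$.
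\end{enumerate}
\end{lemma}

\begin{proof}
Choose a rational $W$-invariant scalar product and a fine $W$-stable finite set of rational points $v$ in a large ball. The domains of linearity of $f(\lambda)=\max_v(2(v,\lambda)-(v,v))$ are the Voronoi cells, so those near $\cP$ are small. Let $\Delta_1=\{f(\lambda)\le t\le t_1\}$ with $t_1$ large. Star subdivisions along $W$-orbits produce an adapted polytope $\Delta_2$ whose normal fan refines that of $\Delta_1$. Then $\Delta=\Delta_1+\eta\Delta_2$ is adapted for $\eta>0$. Each facet of $\Delta$ lies within $O(\eta)$ of the face of $\Delta_1$ with the same normal vector. If the projection of that face comes near $\cP$, then the face is either the top facet or part of the graph of $f$ over a small cell. So any small $\eta$ will do.
\end{proof}

Let $\Delta_s$ run through the unions of $W$-orbits of facets, and write $\Delta$ by inequalities $\langle\cdot,n\rangle+h_s\ge0$ with primitive inner normals $n$. The properties in the lemma persist under small changes of the $h_s$.

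We recall the toroidal compactification $\GG$ of $\tilde K_\CC$ attached to $\Delta$, see \cite[\S6.2]{BK} and \cite{Pa,MT}. It is a smooth projective $\tilde K_\CC\times\tilde K_\CC$-variety with finitely many $\TT\times\TT$-fixed points. Its boundary consists of smooth divisors $D_s$ with normal crossings. The closure $\overline\TT$ of $\TT_\CC$ is the toric manifold of $\Delta$, and $D_s$ meets it transversally in the toric divisors belonging to $\Delta_s$. The class $\sum h_sD_s$ is ample.

Choose an invariant K\"ahler form in this class. Normalize the moment map by the linearizations of $\mathcal O(D_s)$ for which the canonical sections are invariant. Thus, if a circle with generator $\xi$ fixes $g\in\GG$, then
\begin{equation}\label{eq:weight}
 \langle m(g),\xi\rangle=-\sum_{s:\,g\in D_s}h_sw_s,
\end{equation}
where $w_s\in\ZZ$ is its weight on the normal line of $D_s$. Let $m_l$ and $m_r$ be the moment maps for the left action of $\tilde K$ and the right action of $K$.

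\begin{lemma}\label{lem:polar}
There are points $g(\lambda,t)\in\GG$, for $(\lambda,t)\in K\Delta\subset\fk^*\times\RR$, such that $g(k\lambda,t)=kg(\lambda,t)k^{-1}$ and $\GG=\bigcup\tilde Kg(\lambda,t)$. At $g(\lambda,t)$ we have $m_l=(\lambda,t)$ and $m_r=-\lambda$. This point lies in $D_s$ if and only if $(\lambda,t)\in K\Delta_s$.
\end{lemma}

\begin{proof}
Conjugation by $T$ acts trivially on $\overline\TT$ and on the restricted line bundles. So on $\overline\TT$ the map $m_l$ is the toric moment map, and $m_r=-\pr m_l$. The toric moment map identifies the non-negative part of $\overline\TT$ with $\Delta$, equivariantly for $W$. This defines $g$ on $\Delta$. If $(\lambda,t)$ is interior, then $g(\lambda,t)=\exp(i\eta)$ with $\eta$ fixed by $W_\lambda$, so this point is centralized by $K_\lambda$. The same follows for boundary points by moving them towards a $W$-fixed interior point. Hence $g$ extends equivariantly to $K\Delta$. The compact set $\bigcup\tilde Kg(\lambda,t)$ contains $\tilde K_\CC$ by the polar decomposition, so it equals $\GG$.
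\end{proof}

For a Hamiltonian $K$-manifold $Y$, let $K\times K'$ act on $Y\times\GG$ by $(k,k')(p,g)=(kp,k'gk^{-1})$.

\begin{lemma}\label{lem:generic}
Assume that $0$ is a regular value for the moment map of $K'$ on $Y$. If the $h_s$ are chosen outside a countable union of affine hyperplanes, then $K\times K'$ acts locally freely on its zero level in $Y\times\GG$.
\end{lemma}

\begin{proof}
The numbers $\langle m(p),\xi\rangle$, where $\xi$ generates a circle fixing $p\in Y$, form a countable set, because this function is locally constant on the fixed set of $\xi$. Take the $h_s$ linearly independent over $\QQ$ modulo the span of this set.

Suppose that $(\xi,\xi')\ne0$ generates a circle fixing a point $(p,g)$ of the zero level. By \eqref{eq:weight}, $\sum h_sw_s=\langle m(p),\xi\rangle$, so all $w_s$ vanish. Hence the fixed manifold of the circle in $\GG$ is transversal to the boundary at $g$, and $g$ is a limit of fixed points $g_\nu=k_\nu\exp(i\eta_\nu)\in\tilde K_\CC$. Uniqueness of the polar decomposition gives $\xi'=\Ad(k_\nu)\xi$. Let $k\in K$ be the $K$-component of a limit point of the $k_\nu$. Then $kp$ is fixed by $\xi'$. By Lemma~\ref{lem:polar}, $m(kp)=-km_r(g)$ is the $\fk^*$-component of $m_l(g)$, so it vanishes on $\fk'$. Regularity forces $\xi'=0$ and then $\xi=0$, a contradiction.
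\end{proof}

From now on the $h_s$ are assumed to be generic in this sense for $M$ and for finitely many further manifolds to be named later, both for $K'$ and for the trivial subgroup. With $D_\sigma=\bigcap_{s\in\sigma}D_s$ we define the \emph{cuts}
\[
 Y_\sigma=(Y\times D_\sigma)\red K,\qquad Y'_\sigma=Y_\sigma\red K'.
\]
The group $\tilde K$ acts on $Y_\sigma$ from the left. By Lemma~\ref{lem:polar}, each $\tilde K$-orbit contains a point $[p,g(m(p),t)]$. So it is determined by the orbit $Kp$ and the number $t$.

Let $\cQ_s=\ft^+\cap\pr\Delta_s$, and let $S$ be the set of $s\ne\infty$ with $\cQ_s\cap\cP\ne\varnothing$. These cells have diameter $<\varepsilon$. We say that $\sigma\subseteq S$ \emph{lies over} $\Omega\subseteq\ft^+$ if $\cQ_s\subseteq\Omega$ for some $s\in\sigma$. In this case $Y_\sigma$ depends only on $m_+^{-1}(\Omega)$.

\begin{theorem}\label{thm:cut}
The orbifold $\overline X=(M\times\GG)\red(K\times K')$ is a degeneration of $M\red K'$ with strata $M'_\sigma$, $\varnothing\ne\sigma\subseteq S$.
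\end{theorem}

\begin{proof}
The circle factor of $\tilde K$ acts on $\overline X$ with moment map $t$, which is maximal exactly on $M'_\infty$. Divisors $D_s$ with $s\notin S\cup\{\infty\}$ do not meet the zero level. On their complement, the character $\zeta:\tilde K_\CC\to\CC^*$ given by the last factor extends to a morphism to $\PP^1$. By Lemma~\ref{lem:Delta}, its divisor is $\sum_{s\in S}m_sD_s-D_\infty$ with $m_s>0$. The almost complex structure is obtained by reduction from that of $\GG$ and any invariant compatible one on $M$.

It remains to show $M_\infty\cong M$. The open orbit of $D_\infty$ is $K_\CC$, and it contains the whole preimage of $-m(M)$ under $m_r$. In it, the points $g(\lambda,t_0)$ form the submanifold $\Pi=\exp(i\fk)$. The moment map for conjugation vanishes on $\Pi$, so conjugation orbits are orthogonal to $\Pi$. Moreover $\exp(i\ft)$ is isotropic. These two span the tangent spaces at regular elements, so $\Pi$ is Lagrangian. It is also a section for the free right action of $K$. Hence $m_r|_\Pi$ is a local diffeomorphism, and it is injective by Lemma~\ref{lem:polar}. Therefore $p\mapsto[p,g(m(p),t_0)]$ is an isomorphism of Hamiltonian $K$-manifolds $M\to M_\infty$.
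\end{proof}

\section{The Lefschetz theorem}\label{sec:main}

For $x\in\cP$ let $\Sigma_x=m_+^{-1}(x)/K$ be the symplectic reduction. It is connected by Kirwan's convexity theorem. The complexity of $M$ is $c(M)=\frac12\max_x\dim\Sigma_x$. Our main result is:

\begin{theorem}\label{thm:main}
Let $K$ be a compact connected Lie group and $M$ a compact connected Hamiltonian $K$-manifold of complexity at most one. Let $X=M$ or, more generally, $X=M\red K'$, where $K'\subseteq K$ is a closed connected subgroup whose moment map has $0$ as a regular value. Put $2n=\dim X$. Then:
\begin{enumerate}
\item The map $[\omega]^k:H^{n-k}(X;\RR)\to H^{n+k}(X;\RR)$ is bijective for all $k\ge0$.
\item For $2k\le n$, the form $(-1)^k\int_Xa^2\omega^{n-2k}$ is positive definite on the primitive classes in $H^{2k}(X;\RR)$.
\end{enumerate}
\end{theorem}

The Lefschetz decomposition has the usual consequences.

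\begin{corollary}
The Betti numbers of $X$ satisfy $b_k\le b_{k+2}$ for $k<n$, and the odd ones are even. If $n$ is even, then the signature of $X$ is $\sum_k(-1)^kb_{2k}$.
\end{corollary}

By Theorem~\ref{thm:cut} and Corollary~\ref{cor:deg}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:local}
Let $c(M)\le1$. If $\varepsilon$ is small and $\Delta$ is generic, then:
\begin{enumerate}
\item $H\ev(M'_\sigma)$ is a Lefschetz module for all $\varnothing\ne\sigma\subseteq S$.
\item The spaces $H\odd(M'_\sigma;\CC)$ have polarizations which commute with the restriction maps.
\end{enumerate}
\end{theorem}

Part \textit{a)} is proved in section~\ref{sec:even} and part \textit{b)} in section~\ref{sec:odd}.

\section{K\"ahler models}\label{sec:models}

\begin{lemma}\label{lem:thick}
Let a compact group $C$ act locally freely on a compact manifold $Q$. Let $\theta$ be a connection and $\beta$ a closed basic $2$-form. Assume that the horizontal bundle has an invariant, transversally integrable complex structure for which $\beta$ is a positive $(1,1)$-form and the curvature is of type $(1,1)$. Then $\beta+d\langle\xi,\theta\rangle$ is a K\"ahler form near the zero section of $Q\times\fc^*$. The complex structure is invariant under all symmetries of the data, and the projection to $Q/C$ is holomorphic.
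\end{lemma}

\begin{proof}
Write $Q\times\fc^*=Q\times^CT^*C$. Use the given complex structure horizontally and the bi-invariant K\"ahler structure of $T^*C\cong C_\CC$ vertically. The sum is integrable, since the curvature has no $(0,2)$-part and parallel transport is holomorphic. The two summands are orthogonal. On the horizontal one, the form is $\beta$ plus $\xi$ applied to the curvature, which is a positive $(1,1)$-form for small $\xi$.
\end{proof}

Fix $x\in\cP$ and let $L=K_x$. In the following, $\Omega$ is the intersection of $\ft^+$ with a small open ball around $x$, and ``over $\Omega$'' refers to $m_+^{-1}(\Omega)$. Apply the lemma to $K\to K/L$ with its invariant connection and the K\"ahler structure of the coadjoint orbit. We obtain a $K\times L$-invariant K\"ahler structure on $E=K\times L\Omega\subseteq K\times\fl^*$. For a closed subgroup $R\subseteq L$ and a Hamiltonian $R$-manifold $F$ put
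\[
 \Ind(F)=(E\times F)\red R=K\times^R\{(\lambda,f)\in L\Omega\times F\mid\lambda|_\fr=x|_\fr+m(f)\}.
\]
Its moment map is $[k,\lambda,f]\mapsto k\lambda$. It is K\"ahler if $F$ is. The local normal form theorem (see \cite{SL,Sj2}) says that $M$ is isomorphic to $\Ind(V)$ near the orbit of $p\in m^{-1}(x)$, where $R=K_p$ and $V$ is the symplectic slice, regarded as a unitary representation.

The next lemma is well known for projective varieties \cite[\S14]{Ki1}.

\begin{lemma}\label{lem:Tate}
Let $Y$ be a compact K\"ahler manifold whose cohomology is of type $(p,p)$. Then the same holds for each regular K\"ahler quotient $Y\red\Gamma$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is connected. Extend the Hodge filtration $\mathsf F$ to the Cartan complex by giving the polynomial variables the type $(1,1)$. Each class in $H^{2p}(Y)$ is represented by an invariant form $\alpha_0$ of type $(p,p)$. To extend it equivariantly, one solves $d\alpha_{k+1}=\iota\alpha_k$ successively, where $\iota$ is the contraction part of the Cartan differential. The right hand side is closed of odd degree, hence exact. It lies in $\mathsf F^p$, and $d$ is strict for $\mathsf F$. So all $\alpha_k$ can be chosen in $\mathsf F^p$. These extensions generate $H^*_\Gamma(Y)$ over $H^*(B\Gamma)$. The Kirwan map substitutes a curvature form of type $(1,1)$ for the variables and restricts to complex horizontal spaces, so it preserves $\mathsf F$. It is surjective. Hence $Y\red\Gamma$ has no odd cohomology, and $H^{2p}=\mathsf F^p\cap\overline{\mathsf F^p}$.
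\end{proof}

\begin{lemma}\label{lem:linear}
Let $F$ be a projective space with a linear $R$-action and a Fubini--Study form, or a unitary representation without non-constant invariant polynomials. Let $\Omega$ be small and let $\sigma$ lie over $\Omega$. Then $\Ind(F)'_\sigma$, if regular, is a compact K\"ahler orbifold whose cohomology is of type $(p,p)$.
\end{lemma}

\begin{proof}
If $F$ is a representation, then $m^{-1}(0)=\{0\}$ by the Kempf--Ness theorem. So for small $\Omega$ we may replace $F$ by its cut $\PP(F\oplus\CC)$. Now $E_\sigma=(E\times D_\sigma)\red K$ is a compact K\"ahler manifold, namely the cross-section $\{-m_r\in L\Omega\}$ of $D_\sigma$. The torus $\TT\times T$ acts on it with isolated fixed points. So its cohomology is of type $(p,p)$ by the Carrell--Lieberman theorem \cite{CL}. Since $\Ind(F)'_\sigma=(E_\sigma\times F)\red(R\times K')$, Lemma~\ref{lem:Tate} applies.
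\end{proof}

\section{The local structure in complexity one}

From now on assume $c(M)\le1$. Let $p\in m^{-1}(x)$ with isotropy group $R$ and slice $V$. Near $p$, the reduction $\Sigma_x$ is homeomorphic to $V\red R_\CC$. This is a normal affine cone of complex dimension at most one, so it is a point or a line. As $\Sigma_x$ is connected, there are two cases.

The point $x$ is \emph{short} if $\Sigma_x$ is a point. Then $V$ has no non-constant invariants, and $M$ is isomorphic to $\Ind(V)$ over a small $\Omega$.

Otherwise $x$ is \emph{tall}. Then $\CC[V]^R=\CC[z]$ with $z$ homogeneous, for every $p$. The functions $z$ are local coordinates which make $\Sigma_x$ a closed oriented smooth surface. The orbit $Kp$ is \emph{ordinary} if $z$ is linear. In that case $V=\CC\oplus V_0$, where $V_0$ has no non-constant invariants. The other orbits are \emph{exceptional}. By homogeneity the isotropy type is constant on a punctured neighborhood of any point of $\Sigma_x$, so the orbits there are ordinary. Hence the exceptional orbits are finite in number. Let $\Sigma_x\reg$ be their complement.

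\begin{lemma}\label{lem:subm}
Let $q$ be a smooth $K$-invariant map to $\Sigma_x$, defined near an ordinary orbit $Kp$, which restricts to the quotient map on $m_+^{-1}(x)$. Then $q$ is a submersion with symplectic fibers near $Kp$. The symplectic slice of the fiber through $p$ is $V_0$.
\end{lemma}

\begin{proof}
We have $(\fk p)^\omega=\fl p\oplus\CC\oplus V_0$, and $\fl p$ is orthogonal to $\CC\oplus V_0$. The differential $dq_p$ is bijective on $\CC$. Its kernel $I$ contains $\fk p$, and it contains $V_0$ by $R$-invariance. So $I^\omega\subseteq\fl p\oplus\CC$ and $I\cap I^\omega\subseteq\fl p$. A vector in this intersection is orthogonal to $I\oplus\CC=T_pM$, hence zero. The slice is $((\fk p)^\omega\cap I)/\fl p=V_0$.
\end{proof}

An \emph{automorphism} of a Hamiltonian manifold is an equivariant symplectomorphism which preserves the moment map.

\begin{proposition}\label{prop:fib}
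Let $x$ be tall, $\Omega$ small, and $U=m_+^{-1}(\Omega)$. Then there is a smooth invariant map $q=q_x:U\to\Sigma_x$ with the following properties.
\begin{enumerate}
\item It extends the quotient map, and equals $z$ near each exceptional orbit.
\item Over $\Sigma_x\reg$ it is a fiber bundle. The fiber $N=N_x\cong\Ind(V_0)$ is multiplicity free with momentum image $\cP\cap\Omega$, and the transition maps are automorphisms of $N$.
\item For each $y\in\cP\cap\Omega$ it induces a homeomorphism $\Sigma_y\to\Sigma_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each coordinate $z$ is a smooth invariant function on a neighborhood of its orbit in $M$. Embed $\Sigma_x$ into a Euclidean space, glue these local maps by an invariant partition of unity, and retract to $\Sigma_x$. This gives \textit{a)}.

Near an exceptional orbit, $z$ is holomorphic on $\Ind(V)$. By homogeneity it has no critical points with $z\ne0$. So its non-zero fibers are symplectic. Together with Lemma~\ref{lem:subm} and compactness, this shows that for small $\Omega$ the map $q$ is a submersion with symplectic fibers over all of $\Sigma_x\reg$. The orthogonal spaces of the fibers form an invariant connection. It is tangent to the levels of $m$, since the orbits lie in the fibers. So it is complete, and parallel transport is by isomorphisms of Hamiltonian manifolds. After shrinking $\Omega$, one fiber, and hence every fiber, is isomorphic to $\Ind(V_0)$.

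Over $\Sigma_x\reg$, the space $\Sigma_y$ is a bundle whose fiber is the reduction of $N$ at $y$. Since $\dim\Sigma_y\le2$, this reduction is discrete. It is connected because the moment map of $N$ is proper over the convex set $\Omega$. The momentum image of $N$ is closed and dense in $\cP\cap\Omega$. This proves \textit{b)}. It also shows that $y$ is tall and that $\Sigma_y\to\Sigma_x$ is bijective over $\Sigma_x\reg$.

Over a small disc around an exceptional point, $\Sigma_y$ is a K\"ahler reduction. So it is a normal complex curve on which $z$ is holomorphic \cite{Sj1}. The map $z$ is proper. It is not constant on any component, since $\Sigma_y$ is connected, and it is bijective over the punctured disc. Hence it is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:tall}
The set $\cP^{\rm t}$ of tall points is open in $\cP$ and convex.
\end{lemma}

\begin{proof}
Openness is part of the proposition. Let $x$ be short, with local model $\Ind(V)$, and let $\mathcal F$ be the face of $\cP$ having $x$ in its relative interior. Near $x$, the set $\cP-x$ is a rational cone inside the Weyl chamber of $L$ \cite{Sj2}. So the space of directions of $\mathcal F$ is rational and consists of central elements of $\fl^*$. Let $\lambda$ be a small rational element of it. Then both $\pm\lambda|_\fr$ are values of the moment map of $V$. By the Kempf--Ness theorem, $V$ carries non-zero semi-invariant polynomials with weights $\pm k\lambda|_R$ for some $k>0$. Their product is invariant, hence constant. So $\lambda|_\fr=0$.

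Thus $\fr$ annihilates all directions of $\mathcal F$. Translation by such a direction in the factor $\fl^*$ of $\Ind(V)$ identifies $\Sigma_x$ with $\Sigma_{x+\lambda}$. So the short points form an open and closed subset of the relative interior of $\mathcal F$. Since they form a closed subset of $\cP$, all of $\mathcal F$ is short. The complement of a union of closed faces is convex.
\end{proof}

\section{The even cohomology}\label{sec:even}

Let $x$ be tall. We separate the exceptional orbits from the rest of $U$. In the chart $\Ind(V)$ at such an orbit, scalar multiplication on $V$ is a circle action which commutes with $K$ and has moment map $\rho=\pi|v|^2$. It is free for $v\ne0$.

Choose a small $r>0$ which, in each chart, is a regular value of $\rho$ on the zero level of $K'$. Then shrink $\Omega$ such that the sets $\{\rho\le2r\}$ over $\Omega$ lie in disjoint charts in which $q=z$, and such that $\rho<r/2$ on the fibers of $q$ over the exceptional points.

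Let $\PP^1$ have area $>2r$ and let $w$ be a Darboux coordinate at $0$ on which the circle acts with weight one. Let $\hat U$ be the symplectic cut of $U\times\PP^1$ which removes the sets $\{\rho+\pi|w|^2<r\}$. Near the cut it is the circle reduction of $\Ind(V)\times\CC\times\CC$ at
\[
 \rho+\pi|w|^2-\pi|w'|^2=r.
\]
By the choice of $r$, the value $0$ is regular for $K'$ on $\hat U$. There are two orthogonal divisors $U_+=\{w=0\}$ and $U_-=\{w'=0\}$. The first is the cut of $U$ which removes the sets $\{\rho<r\}$. The components of $U_-$ and of $U_0=U_+\cap U_-$ are the manifolds $\Ind(\PP(V\oplus\CC))$ and $\Ind(\PP(V))$.

Off $U_-$ we may normalize $w'>0$, so that $ww'$ is a positive multiple of $w$. Interpolating this factor to $1$ extends $ww'$ to a $K$-invariant map $\hat U\to\PP^1$. It is equivariant for the rotation of $\PP^1$ and has divisor $U_++U_--U\times\{\infty\}$. Consequently, if $\sigma$ lies over $\Omega$ and $\Delta$ is generic for $\hat U$, then
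\begin{equation}\label{eq:second}
 \hat U'_\sigma\text{ is a degeneration of }M'_\sigma\text{ with strata }(U_+)'_\sigma,\ (U_-)'_\sigma,\ (U_0)'_\sigma.
\end{equation}

\begin{lemma}\label{lem:outer}
If $\Omega$ is small and $\sigma$ lies over $\Omega$, then $(U_+)'_\sigma$ is a K\"ahler orbifold whose even cohomology is of type $(p,p)$.
\end{lemma}

\begin{proof}
Let $Z=m^{-1}(x)\subseteq U_+$. We claim that $Z$ is a compact connected manifold, that its $L$-orbits have constant dimension, and that $\omega|_Z$ comes from a symplectic form on the two-dimensional orbifold $Z/L$. At ordinary orbits this is clear from the normal form. Near $U_0$, the set $Z$ is the reduction of $Z^0\times\CC$ by the free circle action, where $Z^0$ is the level $m^{-1}(x)$ in $\Ind(V)\smallsetminus\{v=0\}$. All orbits in $Z^0$ are ordinary. The circle action is transversal to the $L$-orbits, because it rotates $z$ and $z\ne0$ on $Z^0$. This gives the claim, connectedness being inherited from $\Sigma_x$.

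Let $\nu$ be the symplectic normal bundle of $Z$ in the cross-section $m^{-1}(L\Omega)$, with an invariant unitary structure. Fix an ordinary point of $Z$. Let $R$ now be the identity component of its isotropy group, so that the fiber of $\nu$ there is the $R$-module $V_0$. Define
\begin{align*}
 Q&=\{(p,f)\mid p\in Z^R,\ f:V_0\to\nu_p\text{ an $R$-equivariant isometry}\},\\
 \tilde C&=\{(n,a)\in N_L(R)\times U(V_0)\mid aga^{-1}=ngn^{-1}\text{ on $V_0$ for all }g\in R\}.
\end{align*}
The group $\tilde C$ contains $R$ as a normal subgroup, and $C=\tilde C/R$ acts on $Q$ by $(n,a)(p,f)=(np,nfa^{-1})$. This action is locally free. As $Z$ is connected and the orbit dimension is constant, all pairs $(L_p^0,\nu_p)$ are conjugate to $(R,V_0)$. Hence $Z=L\times^{\tilde C}Q$ and $\nu=L\times^{\tilde C}(Q\times V_0)$.

Let $\beta$ be the pull-back of $\omega$ to $Q$. Since $Q/C$ has dimension two, Lemma~\ref{lem:thick} applies to any connection and any invariant complex structure on the horizontal planes which is compatible with $\beta$. So
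\[
 \big(E\times V_0\times(Q\times\fc^*)\big)\red\tilde C
\]
is a K\"ahler manifold near its level $x$. Its cross-section contains $L\times^{\tilde C}Q=Z$ with the same $2$-form and the same symplectic normal bundle. By the equivariant constant rank embedding theorem \cite[Thm.~2.2]{SL}, it is isomorphic to $U_+$ over a small $\Omega$.

It follows that $X=(U_+)'_\sigma$ is K\"ahler and equals $Q\times^CF$, where $F=\Ind(V_0)'_\sigma$ is formed with the group $R$. This is a holomorphic bundle over the curve $Q/C$. By Lemma~\ref{lem:linear}, the cohomology of $F$ is of type $(p,p)$. The Leray spectral sequence shows that the Gysin and restriction maps of a general fiber form an exact sequence
\[
 H^{2k-2}(F)\to H^{2k}(X)\to H^{2k}(F).
\]
Both maps respect Hodge types, which proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}\,a)]
For every $x\in\cP$ fix $\Omega_x$ so small that all statements above, and Theorem~\ref{thm:Knop} below, apply. Finitely many of these sets cover $\cP$. Choose $\varepsilon$ such that every cell $\cQ_s$, $s\in S$, lies in one of them. Choose $\Delta$ generic for $M$ and for the corresponding manifolds $\hat U$.

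Let $\sigma$ lie over one of these $\Omega_x$. If $x$ is short, then Lemma~\ref{lem:linear} applies to $M'_\sigma$. If $x$ is tall, then by Lemmas \ref{lem:linear} and \ref{lem:outer} the even cohomology of each stratum in \eqref{eq:second} is a Lefschetz module. Now use Corollary~\ref{cor:deg}\,\textit{a)}.
\end{proof}

\section{The global root system}

We now determine the monodromy of the maps $q_x$. Assume $\cP^{\rm t}\ne\varnothing$. All fibers $N_x$ have the same principal isotropy group as $M$, and their momentum images span the same affine space $\fa$ as $\cP$. So they share the character lattice $\Lambda$ of \cite[\S6]{Kn16}. Let $A$ be the torus with character group $\Lambda$. Roots will be affine linear functions on $\fa$ with gradients in $\Lambda$. When we form their span we mean that of the gradients. For a root system $\Phi$, let $\Phi_x$ be the set of roots vanishing at $x$, and let $A^\Phi\subseteq A$ be the common kernel of the roots. We need the following results of Knop.

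\begin{theorem}\label{thm:Knop}
\begin{enumerate}
\item A multiplicity free manifold $N$ determines a finite root system $\Phi(x)$ at each point $x$ of its momentum image, depending only on the germ of $N$ over $x$. One has $\Phi(y)=\Phi(x)_y$ for $y$ near $x$, and no root changes sign on the momentum image near $x$. The Weyl group of $\Phi(x)$ is induced by elements of $W$ which stabilize $\fa$.
\item For small $\Omega$, the isotopy classes of automorphisms of $N$ over $\Omega$ form the finite abelian group $\fC_x=\pi_0(A^{\Phi(x)})$. Restriction to a neighborhood of $y\in\Omega$ is induced by the inclusion $A^{\Phi(x)}\subseteq A^{\Phi(y)}$.
\item Let a family $\Phi(x)$ with the properties in a) be given on a convex subset of $\fa\cap\ft^+$ with non-empty interior in $\fa$. Then there is a root system $\Phi$ with $\Phi(x)=\Phi_x$ for all $x$, and the subset lies in one of its chambers.
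\end{enumerate}
\end{theorem}

For \textit{a)} see \cite[Thms.~3.2, 9.2 and (9.4)]{Kn11}. For \textit{b)}, the automorphisms are the sections of the sheaf described in \cite[Thm.~9.2]{Kn11}. By \cite[\S10]{Kn16}, evaluation at $x$ maps them onto $\pi_0(A^{\Phi(x)})$, and the kernel consists of the time-one maps of invariant Hamiltonians. Conversely, an isotopy through automorphisms is generated by closed basic $1$-forms, and these are exact since $N$ retracts to an orbit. Part \textit{c)} is the triviality theorem of \cite[\S\S8, 9]{Kn16}. Its hypothesis, that each orbit of the group generated by the local Weyl groups meets the subset at most once, holds because this group is induced by $W$. For the same reason $\Phi$ is finite.

Let $x$ be tall. The isotopy classes of isomorphisms from $N_x$ to the fibers of $q_x$ form a principal $\fC_x$-cover of $\Sigma_x\reg$. We complete it to a branched cover $\tilde\Sigma_x\to\Sigma_x$ and put
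\[
 \mathcal V_x=H^1(\tilde\Sigma_x;\CC)=\bigoplus_\chi\mathcal V_{x,\chi},
\]
where $\chi$ runs through the characters of $\fC_x$. This decomposition is orthogonal for the non-degenerate Hermitian form $\{\cdot,\cdot\}$.

\begin{lemma}\label{lem:compare}
Let $y\in\cP\cap\Omega_x$. Then $N_x$ and $N_y$ have isomorphic germs over $y$. The map $\fC_x\to\fC_y$ is surjective, and $\tilde\Sigma_y$ is the quotient of $\tilde\Sigma_x$ by its kernel. The resulting embedding $i_{xy}:\mathcal V_y\to\mathcal V_x$ is canonical up to $\fC_y$. For $y'$ close to $y$ we have $i_{xy'}=i_{xy}i_{yy'}$ up to $\fC_{y'}$.
\end{lemma}

\begin{proof}
Identify $\Sigma_y$ with $\Sigma_x$ by Proposition~\ref{prop:fib}. Then $\Sigma_x\reg\subseteq\Sigma_y\reg$, and $q_x$ and $q_y$ agree on $m_+^{-1}(y)$. Let $\Sigma^0$ be the complement of small open discs around the exceptional points of $\Sigma_x$. Over $\Sigma^0$ and near $m_+^{-1}(y)$, join $q_x$ to $q_y$ by convex interpolation followed by retraction. By Lemma~\ref{lem:subm}, all intermediate maps are symplectic fibrations. So parallel transport identifies the germs of the fibers, canonically up to isotopy. Hence the cover for $y$ is, over $\Sigma^0$, induced from the cover for $x$ by $\fC_x\to\fC_y$, and this extends to the completions.

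The character group of $\fC_x$ is $(\Lambda\cap\RR\Phi(x))/\ZZ\Phi(x)$. Since $\Phi(y)$ is spanned by a subset of the simple roots of $\Phi(x)$, the map on character groups is injective. So $\fC_x\to\fC_y$ is onto.

Finally, the same interpolation is a homotopy, over $\Sigma^0$, between the two maps $\Sigma_{y'}\to\Sigma_x$ in question, and it is compatible with the covers. This gives the last assertion, because $\mathcal V_x$ injects into the cohomology of the preimage of $\Sigma^0$.
\end{proof}

The next proposition is the step where the classification theory is essential.

\begin{proposition}\label{prop:flat}
There are $\fC_x$-equivariant self-adjoint involutions $\kappa_x$ of $\mathcal V_x$, for $x\in\cP^{\rm t}$, such that $\{v,\kappa_xv\}>0$ for $v\ne0$ and $\kappa_xi_{xy}=i_{xy}\kappa_y$ for all $y\in\cP\cap\Omega_x$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:tall} and \ref{lem:compare}, Theorem~\ref{thm:Knop}\,\textit{c)} applies to the root systems of the fibers $N_x$, $x\in\cP^{\rm t}$. Let $\alpha_1,\dots,\alpha_k$ be the simple roots of the resulting finite root system $\Phi$. They are linearly independent and non-negative on $\cP^{\rm t}$, and $\Phi_x$ is spanned by those which vanish at $x$. So all character groups $(\Lambda\cap\RR\Phi_x)/\ZZ\Phi_x$ are subgroups of the single finite group
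\[
 \Xi=(\Lambda\cap\RR\Phi)/\ZZ\Phi.
\]
The class $\chi\in\Xi$ of $\sum c_i\alpha_i$ is a character of $\fC_x$ if and only if $x$ lies in
\[
 \cP_\chi=\{x\in\cP^{\rm t}\mid\alpha_i(x)=0\text{ whenever }c_i\notin\ZZ\}.
\]
This set is convex.

For $x\in\cP_\chi$, let $\mathcal D_x$ be the non-empty set of self-adjoint involutions $\kappa$ of $\mathcal V_{x,\chi}$ for which $\{v,\kappa v\}$ is positive definite. For $y\in\cP_\chi\cap\Omega_x$, the map $i_{xy}:\mathcal V_{y,\chi}\to\mathcal V_{x,\chi}$ is an isometry up to a positive factor, and it is canonical up to a scalar. So it induces a canonical bijection $\mathcal D_y\to\mathcal D_x$. By the last assertion of Lemma~\ref{lem:compare}, these bijections make $\mathcal D$ a locally constant sheaf on $\cP_\chi$ which is trivialized by them over each $\cP_\chi\cap\Omega_x$. A convex set is simply connected, so $\mathcal D$ has a global section. Choose one for each $\chi$ and let $\kappa_x$ be their direct sum.
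\end{proof}

\section{The odd cohomology}\label{sec:odd}

We keep the choices made in the proof of Theorem~\ref{thm:local}\,\textit{a)}. Let $\sigma$ lie over $\Omega_x$, a member of the finite cover. If $x$ is short, then $H\odd(M'_\sigma)=0$ by Lemma~\ref{lem:linear}. So let $x$ be tall and $N=N_x$. The group $\fC_x$ acts on the cohomology of the cuts of $N$, preserving $\ell$ and the pairing. In this section all coefficients are complex.

\begin{lemma}\label{lem:Leray}
There is a canonical isomorphism
\begin{equation}\label{eq:odd}
 H\odd(M'_\sigma)=\big(\mathcal V_x\otimes H^*(N'_\sigma)\big)^{\fC_x}.
\end{equation}
The operator $\ell$ acts through the second factor, and $\{\cdot,\cdot\}$ is a positive multiple of the tensor product of the Hermitian intersection forms. The analogous formula holds for the equivariant cohomology of $M_\sigma$ with respect to any closed connected subgroup of $\tilde K$, and for the fixed set $M_\sigma^\TT$. These isomorphisms are compatible with restriction maps and Kirwan maps.
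\end{lemma}

\begin{proof}
Put $X=M'_\sigma$ and $F=N'_\sigma$. The map $q_x$ induces $q:X\to\Sigma_x$, which is a bundle with fiber $F$ over $\Sigma_x\reg$. By Lemma~\ref{lem:linear}, $F$ has no odd cohomology. The groups $H^*(F)$ form the local system $\cH$ associated with the $\fC_x$-cover.

Let $X_0$ be the fiber over an exceptional point. We claim that $H\odd(X_0)=0$. Choose a regular value $r'\in(r/2,r)$ of $\rho$ on $X$ and put $B=\{\rho\le r'\}$. Then $B$ is also a sublevel set of the perfect function $\rho$ on $(U_-)'_\sigma$. So $H\odd(B)=0$ by Lemma~\ref{lem:linear}. For the K\"ahler structure coming from $\Ind(V)$, the downward gradient flow of $\rho$ is part of the complexified circle action. It maps $B$ into itself, preserves the compact set $X_0=\{z=0\}$, and multiplies $z$ by a factor tending to zero. So the images of $B$ form a decreasing family with intersection $X_0$, and all their inclusions are homotopy equivalences. Hence $H^*(X_0)=H^*(B)$, which proves the claim.

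Let $D$ be a small closed disc around the exceptional point. Then $H^*(q^{-1}D)=H^*(X_0)$ is even. By Lefschetz duality, so is $H^*(q^{-1}D,q^{-1}\partial D)$. Therefore $H^*(X_0)$ surjects onto $H\ev(q^{-1}\partial D)$, which is the space of monodromy invariants in $H^*(F)$.

Let $j:\Sigma_x\reg\to\Sigma_x$ be the inclusion. We have shown that the odd direct images of $\CC$ under $q$ vanish, and that the even ones surject onto $j_*\cH$ with a kernel of finite support. The Leray spectral sequence now gives $H\odd(X)=H^1(\Sigma_x,j_*\cH)$, which is \eqref{eq:odd}. Each class comes from $H^1_c(\Sigma_x\reg,\cH)$. So the assertions on $\ell$ and the pairing follow from multiplicativity of the spectral sequence over $\Sigma_x\reg$.

Now take $K'$ trivial. Since $F$ and $X_0$ have only even cohomology, their equivariant cohomology is even and free, and it surjects onto the ordinary one. The monodromy is finite, so the two properties of the direct images persist equivariantly. This gives the equivariant formula.

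Finally, the moment map takes finitely many values on $M_\sigma^\TT$, and each $\tilde K$-orbit contains finitely many $\TT$-fixed points. The description of the orbits in section~\ref{sec:cuts} and Proposition~\ref{prop:fib} then show that $M_\sigma^\TT\to\Sigma_x$ is a finite map. Over $\Sigma_x\reg$ it is the covering with fiber $N_\sigma^\TT$. So $M_\sigma^\TT$ consists of isolated points and branched covers of $\Sigma_x$, and the formula holds for it as well. All constructions are natural.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}\,b)]
If $\sigma$ lies over $\Omega_x$ with $x$ tall, let $\kappa^x$ act by $\kappa_x\otimes1$ on all the spaces in Lemma~\ref{lem:Leray}. The real cohomology of $N'_\sigma$ is a Lefschetz module by Lemma~\ref{lem:linear}, and $\{v,\kappa_xv\}$ is positive definite. So $\kappa^x$ is a polarization of $H\odd(M'_\sigma)$. For fixed $x$ these operators commute with restriction to smaller strata. It remains to show that $\kappa^x$ does not depend on $x$.

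We start with the fixed set. Let $Y$ be the part of $M_\sigma^\TT$ lying over a point $y\in\cP$. It depends only on the germ of $M$ over $y$. Its fiber over a point of $\Sigma_x\reg$ is a finite set $Y_0\subseteq N_\sigma^\TT$. An automorphism which is isotopic to the identity near $y$ fixes $Y_0$ pointwise. So $\fC_x$ acts on $Y_0$ through $\fC_y$. The interpolation in the proof of Lemma~\ref{lem:compare} shows that the descriptions of $Y$ as an associated cover by means of $q_x$ and of $q_y$ agree. Thus
\[
 H^1(Y)=\big(\mathcal V_x\otimes H^0(Y_0)\big)^{\fC_x}=\big(\mathcal V_y\otimes H^0(Y_0)\big)^{\fC_y},
\]
the second identification being $i_{xy}$. By Proposition~\ref{prop:flat}, $\kappa^x$ acts on this space as $\kappa_y\otimes1$. Hence its action on $H\odd(M_\sigma^\TT)$ is independent of $x$.

Let $T'\subseteq T$ be a maximal torus of $K'$. Each of the maps
\[
 H\odd_\TT(M_\sigma^\TT)\hookleftarrow H\odd_\TT(M_\sigma)\twoheadrightarrow H\odd_{T'}(M_\sigma)\hookleftarrow H\odd_{K'}(M_\sigma)\twoheadrightarrow H\odd(M'_\sigma)
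\]
commutes with $\kappa^x$. The last one is onto because the Kirwan map of $M\times D_\sigma$ factors through it. Going from left to right, we see that $\kappa^x$ is independent of $x$ on every term.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Examples}\label{sec:ex}

1. Actions with large orbits

One has $\dim M/K=2c(M)+\dim\cP$. So every compact Hamiltonian manifold of cohomogeneity at most three has the hard Lefschetz property. If the principal isotropy group is finite, then $2c(M)=\dim M-\dim K-\rk K$. Thus the theorem covers all effective Hamiltonian actions of an $(n-1)$-torus in dimension $2n$. It also covers actions of $SU(2)$, $U(2)$ and $SU(3)$ with finite principal isotropy in dimensions $6$, $8$ and $12$, respectively. The non-K\"ahler actions of \cite{To,Wo} are among the smallest instances.

2. Non-trivial monodromy

Let $\tilde\Sigma\to\Sigma$ be an unramified double cover of a closed surface of genus at least two. Put $M=(S^2\times S^2\times\tilde\Sigma)/\ZZ_2$, where $\ZZ_2$ also switches the two spheres, and let $SO(3)$ act diagonally on the spheres. Then $\cP$ is an interval with end point $0$, and all points are tall. The fiber $N_0$ is a neighborhood of the zero section in $T^*S^2$. We have $\fC_0=\ZZ_2$ and $\tilde\Sigma_0=\tilde\Sigma$, while $\fC_x$ is trivial for $x\ne0$. The anti-invariant part of $H^1(\tilde\Sigma)$, multiplied by the difference of the two area classes, occurs in $H^3(M)$. So for non-abelian groups the odd cohomology need not be generated by that of the reductions.

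3. Quotients

The complexity of a product, for the product of the groups, is the sum of the complexities. Hence Theorem~\ref{thm:main} applies to all regular quotients
\[
 (M\times M_1\times\dots\times M_k)\red K,
\]
where $c(M)\le1$ and the $M_i$ are compact and multiplicity free, for instance coadjoint orbits. These quotients have arbitrarily large dimension, and in general no symmetry is left on them.

4. Complexity two

The product of a coadjoint orbit with the Kodaira--Thurston manifold has complexity two and cohomogeneity four. Its first Betti number is $3$, so it violates the hard Lefschetz theorem. Simple connectedness does not help: Cho \cite{Cho1} constructed a simply connected Hamiltonian circle manifold of dimension six without the hard Lefschetz property.

\end{document}
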